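\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{convention}{Convention on indices}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vin}{V^{\mathrm{in}}}
\newcommand{\Vfin}{V^{\mathrm{fin}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
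\DeclareMathOperator{\PGL}{PGL}

\title{Normal forms and finite presentations for the pro-$p$ Iwahori--Hecke $\Ext$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $\Ext$-algebra $E^\ast$ of Ollivier--Schneider is a graded extension of the pro-$p$ Iwahori--Hecke algebra in characteristic $p$. For $p\geqslant5$, Bodon proved that it is finitely generated for split groups of semisimple rank $1$ over unramified extensions of $\Q_p$. For $\SL_2(\Q_p)$, Bodon also found explicit finite presentations of $E^\ast$, as an algebra and as a quotient of the tensor algebra $T^\ast_{E^0}E^1$.

We give short proofs of these three theorems, with the same explicit relations. We organize $E^\ast$ by length in the Weyl group and treat all cohomological degrees at once. The method also shows that $E^\ast$ is finitely presented for all the groups in the first theorem.
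\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The mod-$p$ local Langlands program calls for a description of the smooth representations of a $p$-adic reductive group $G$ over a field $k$ of characteristic $p$. Taking invariants under a pro-$p$ Iwahori subgroup $I$ turns them into modules over a Hecke algebra, but in general this loses information. Schneider \cite{Sch} showed that nothing is lost at the derived level if $I$ is torsion-free: the derived category of smooth representations is then equivalent to that of a differential graded algebra. The cohomology of this algebra is
\[
 E^\ast=\Ext^\ast_G(k[G/I],k[G/I])^{\mathrm{op}}.
\]

For split $G$, Ollivier--Schneider \cite{OS1} decompose $E^\ast$ into summands
\[
 E(w)=H^\ast(I\cap wIw^{-1},k),
\]
indexed by the pro-$p$ Iwahori--Weyl group $\W$. They describe the product in these terms, construct an anti-involution and prove a duality theorem. In \cite{OS2} they determine the $E^0$-bimodule $E^\ast$ for $G=\SL_2(\Q_p)$ with $p\geqslant5$. Parahoric analogues are studied by Kozio\l--Ollivier--Stockton \cite{KOS}.

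The finiteness properties of the algebra $E^\ast$ are due to Bodon \cite{BodThesis,Bod}. Finite generation in semisimple rank $1$ \cite[Theorem~5.1]{Bod} is deduced there from a finiteness result for the bimodule $E^1$ and a study of the image of $T^\ast_{E^0}E^1\to E^\ast$. For $\SL_2(\Q_p)$, the kernel of this map \cite[Theorem~6.21]{Bod} is computed separately in degrees $2$, $3$ and $4$, by constructing linear sections and measuring their failure to be bimodule maps. Together with presentations of $E^0$ and $E^1$, this gives a presentation of $E^\ast$ \cite[Theorem~6.26]{Bod}.

\subsection{Main results}

We reprove these three theorems without using any result of \cite{BodThesis,Bod}. Throughout, $p\geqslant5$.

In \S\ref{secRankOne} we observe that $E(v)E(w)=E(vw)$ whenever $v$ and $w$ have positive lengths that add up. Finite generation follows immediately, with no study of the bimodule $E^1$. A dimension count then gives finite presentation, which to our knowledge was previously known only for $\SL_2(\Q_p)$.

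\begin{thm*}[Theorems \ref{thmFG} and \ref{thmFP}]
For a split connected reductive group of semisimple rank $1$ over a finite unramified extension of $\Q_p$, the $k$-algebra $E^\ast$ is finitely generated, and even finitely presented.
\end{thm*}

In \S\ref{secSL} we turn to the explicit statements.

\begin{thm*}[Theorems \ref{thmPres} and \ref{thmKer}]
Let $G=\SL_2(\Q_p)$. The $k$-algebra $E^\ast$ has a presentation with seven generators and the relations $\omega_0^{p-1}=1$ and \eqref{R1}--\eqref{R8} of \S\ref{subRel}. The multiplication map $T^\ast_{E^0}E^1\to E^\ast$ is surjective, and fourteen explicit elements of degree $2$ and one of degree $3$ generate its kernel as a two-sided ideal.
\end{thm*}

For the proof we write down a set of words in the generators that gives a basis of $E^\ast$. We then check that, in the abstractly presented algebra, these words span a left ideal. This one verification (Proposition \ref{propSpan}) replaces the sections, the three kernel computations and the separate presentations of $E^0$ and $E^1$. We do not need the formulas of \cite{OS2} for the bimodule $E^2$.

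\subsection{Acknowledgement of sources}

The generators and relations in \S\ref{secSL} were found by Bodon; our contribution there is the proof. Combining Lazard's theorem with the cup product formula of \cite{OS1} is an idea used in \cite{OS2} and \cite[\S4]{Bod}. Our Lemmas \ref{lmmUniform} and \ref{lmmTransport} are versions of \cite[Lemmas 4.3, 4.5 and 4.7]{Bod}, proved here directly. The filtration of $E^\ast$ by length appears in \cite[\S2.2.4]{OS2}. Establishing a presentation by exhibiting a spanning set that maps to a basis is a standard method (compare \cite{Ber}). It is applied to $E^1$ and $E^0$ in \cite[Lemmas 6.23 and 6.24]{Bod}, and words like our regular words occur there as values of the sections.

\section{Setting and background}

\subsection{Notation and assumptions}

Let $p\geqslant5$, let $k$ be a field of characteristic $p$, and let $\F$ be a finite unramified extension of $\Q_p$ with ring of integers $\OO$. Let $G$ be the group of $\F$-points of a split connected reductive group of semisimple rank $1$, for instance $\SL_2$, $\PGL_2$ or $\GL_2$. Fix a split maximal torus $T$, with maximal compact subgroup $T^0$ and maximal pro-$p$ subgroup $T^1$, and put $\W=N_G(T)/T^1$. Fix a root $\alpha$ and an associated homomorphism $\varphi\colon\SL_2(\F)\to G$, and write
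\[
 u_-(a)=\varphi\mat10a1,\qquad
 \check\alpha(d)=\varphi\mat d00{d^{-1}},\qquad
 u_+(b)=\varphi\mat1b01 .
\]

\subsection{The apartment and the Iwahori decomposition}

The following is the rank one case of \cite[\S2.1, in particular Lemma 2.3]{OS1}.

The group $\W$ acts on the apartment, which we identify with $\mathbb R$ by means of $\alpha$, so that the walls are the integers. Let $C=[0,1]$ and let $\sigma(w)$ be the convex hull of $C\cup wC$. The length $\ell(w)$ is the number of walls in the interior of $\sigma(w)$. The subgroup $\Om$ of elements of length $0$ is an extension of a finitely generated abelian group by the finite group $T^0/T^1$, so it is finitely presented. For $i\in\{0,1\}$ let $s_i\in\W$ lift the reflection in the point $i$. Each $w\in\W$ has a unique expression
\begin{equation}\label{eqReduced}
 w=\omega s_{i_1}\cdots s_{i_n}
\end{equation}
with $\omega\in\Om$ and $(i_1,\dots,i_n)$ an alternating sequence of $0$'s and $1$'s, and $n=\ell(w)$.

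To a segment $\sigma=[m,n]$ with integers $m<n$ is attached the open pro-$p$ subgroup
\[
 K_\sigma=u_-(p^n\OO)\cdot T^1\cdot u_+(p^{-m}\OO),
\]
which as a topological space is the product of its three factors. We call $u_-(p^n\OO)$ the \emph{root factor at $n$} and $u_+(p^{-m}\OO)$ the \emph{root factor at $m$}. Conjugation by $w\in\W$ takes $K_\sigma$ to $K_{w\sigma}$. It preserves $T^1$ and takes the root factor at an endpoint to the root factor at the image of that endpoint. The pro-$p$ Iwahori subgroup is $I=K_C$, and
\[
 I_w\coloneqq I\cap wIw^{-1}=K_{\sigma(w)}.
\]

\subsection{The \texorpdfstring{$\Ext$}{Ext}-algebra}

By \cite[\S3]{OS1}, the Shapiro isomorphisms give a decomposition of graded vector spaces
\[
 E^\ast=\bigoplus_{w\in\W}E(w),\qquad E(w)=H^\ast(I_w,k).
\]
We write $E^j(w)=H^j(I_w,k)$, and $\tau_w$ for the class $1\in E^0(w)$. Juxtaposition denotes the product of $E^\ast$, and $\cup$ denotes the cup product, taken summand by summand. By \cite[Corollary 5.5]{OS1}, if $\ell(vw)=\ell(v)+\ell(w)$, then
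\begin{equation}\label{eqProd}
 ab=\res(a)\cup\res(v_\ast b)=(a\tau_w)\cup(\tau_vb)\in E(vw)
\end{equation}
for $a\in E(v)$ and $b\in E(w)$. Here $v_\ast b\in H^\ast(vI_wv^{-1},k)$ is the conjugate of $b$, and $\res$ is restriction to $I_{vw}$. In particular $E(1)$ is the algebra $H^\ast(I,k)$, and the $\tau_\omega$ with $\omega\in\Om$ span a copy $R$ of the group algebra $k[\Om]$. Multiplication by $\tau_\omega$ gives bijections $E(w)\to E(\omega w)$ and $E(w)\to E(w\omega)$ that respect $\cup$. Finally, by \cite[Proposition 2.1]{OS2},
\begin{equation}\label{eqSupport}
 E(s_i)E(s_i)\subseteq E(s_i^2)\oplus\bigoplus_{\omega\in T^0/T^1}E(\omega s_i).
\end{equation}

\subsection{Two results on the cohomology of \texorpdfstring{pro-$p$}{pro-p} groups}\label{subCohom}

We use two theorems of Lazard and Serre (see \cite[\S5.1]{SW}). Let $K$ be a torsion-free $p$-adic analytic pro-$p$ group of dimension $d$. First, $K$ satisfies Poincar\'e duality: $H^\ast(K,k)$ is finite-dimensional and vanishes above degree $d$, the space $H^d(K,k)$ is a line, and the cup product pairings into it are perfect. Second, if $[K,K]$ lies in the closed subgroup generated by the $p$-th powers, then $K$ is uniform \cite[Theorem 4.5]{DDMS} and $H^\ast(K,k)$ is the exterior algebra on $H^1(K,k)$. Recall that $H^1(K,k)$ is the space of continuous homomorphisms $K\to k$.

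\section{The \texorpdfstring{$\Ext$}{Ext}-algebra is finitely presented in semisimple rank \texorpdfstring{$1$}{1}}\label{secRankOne}

We begin by describing $E(w)$ in terms of the three factors of $I_w$.

\begin{lmm}\label{lmmUniform}
Let $\sigma=[m,n]$. The group $K_\sigma$ is torsion-free, and every continuous homomorphism from one of its root factors to $k$ extends to a homomorphism $K_\sigma\to k$ that vanishes on the other two factors. If $n-m\geqslant2$, the same holds for the factor $T^1$, and $K_\sigma$ is uniform.
\end{lmm}

\begin{proof}
The $p$-th cyclotomic polynomial is irreducible over $\F$, of degree $p-1>3$. So an element $g\in G$ with $g^p=1$ has trivial image in the adjoint group $\PGL_2(\F)\subseteq\GL_3(\F)$. It is therefore central and lies in $T$, a product of copies of $\F^\times$. Hence $g=1$.

Let $a,a'\in p^n\OO$, $b,b'\in p^{-m}\OO$ and $h,h'\in T^1$, and put $d=1+a'b$. Multiplying matrices gives
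\begin{equation}\label{eqSwap}
 u_+(b)\,u_-(a')=u_-(a'/d)\,\check\alpha(d)\,u_+(b/d).
\end{equation}
So the product of $u_-(a)\,h\,u_+(b)$ and $u_-(a')\,h'\,u_+(b')$ is
\[
 u_-\Big(a+\frac{a'}{\alpha(h)d}\Big)\cdot hh'\check\alpha(d)\cdot u_+\Big(\frac{b}{\alpha(h')d}+b'\Big).
\]
Since $d$, $\alpha(h)$ and $\alpha(h')$ lie in $1+p\OO$, the projection of $K_\sigma$ to either root factor, taken modulo $p$-th powers, is a homomorphism. If $n-m\geqslant2$, then $d\in1+p^2\OO=(1+p\OO)^p$, so the projection to $T^1/(T^1)^p$ is a homomorphism too. In that case every commutator lies in the kernel of all three maps, so it is a product of three $p$-th powers. Thus $K_\sigma$ is uniform.
\end{proof}

By \S\ref{subCohom}, every $E(w)$ is finite-dimensional. Suppose that $\ell(w)\geqslant1$. Then $\sigma(w)$ has an \emph{initial} endpoint, which lies in $C$, and a \emph{final} endpoint, which lies in $wC$. The lemma gives
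\begin{equation}\label{eqExterior}
 E(w)=\textstyle\bigwedge\big(\Vin_w\oplus V^0_w\oplus\Vfin_w\big).
\end{equation}
The three summands are the spaces $H^1(-,k)$ of the root factor at the initial endpoint, of $T^1$, and of the root factor at the final endpoint, each extended by zero on the other two factors. Their dimensions do not depend on $w$. We put
\[
 L_w=\textstyle\bigwedge\Vin_w,\qquad M_w=\bigwedge\big(V^0_w\oplus\Vfin_w\big).
\]

\begin{lmm}\label{lmmTransport}
Let $v,w\in\W$ have positive length, with $\ell(vw)=\ell(v)+\ell(w)$.
\begin{enumerate}[label=(\roman*)]
\item Right multiplication by $\tau_w$ maps $\Vin_v$ and $V^0_v$ isomorphically onto $\Vin_{vw}$ and $V^0_{vw}$, and kills $\Vfin_v$.
\item Left multiplication by $\tau_v$ maps $V^0_w$ and $\Vfin_w$ isomorphically onto $V^0_{vw}$ and $\Vfin_{vw}$, and kills $\Vin_w$.
\item We have $E(v)E(w)=L_vM_w=E(vw)$.
\end{enumerate}
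\end{lmm}

\begin{proof}
The segment $\sigma(vw)$ is the union of $\sigma(v)$ and $v\sigma(w)$, which overlap in $vC$. So $I_v$ and $I_{vw}$ share the factor $T^1$ and the root factor at the initial endpoint. The final endpoint of $\sigma(v)$ is interior to $\sigma(vw)$, so the remaining factor of $I_{vw}$ consists of $p$-th powers from the remaining factor of $I_v$. By \eqref{eqProd} this proves (i). The same argument for $v\sigma(w)$, which shares its final endpoint with $\sigma(vw)$, proves (ii). Now \eqref{eqProd} shows that $L_vM_w$ is spanned by the cup products of elements of $L_{vw}$ with elements of $M_{vw}$, and (iii) follows from \eqref{eqExterior}.
\end{proof}

\begin{thm}\label{thmFG}
The $k$-algebra $E^\ast$ is generated by $R$, $E(1)$, $E(s_0)$ and $E(s_1)$. In particular, it is finitely generated.
\end{thm}

\begin{proof}
Write $w$ as in \eqref{eqReduced}. Then $E(w)=\tau_\omega E(1)$ if $n=0$, and otherwise $E(w)=\tau_\omega E(s_{i_1})\cdots E(s_{i_n})$ by Lemma \ref{lmmTransport}(iii). The group $\Om$ is finitely generated, and $E(1)$, $E(s_0)$, $E(s_1)$ are finite-dimensional.
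\end{proof}

The same lemma bounds the relations. The next theorem is not used in \S\ref{secSL}.

\begin{thm}\label{thmFP}
The $k$-algebra $E^\ast$ is finitely presented.
\end{thm}

\begin{proof}
Put $B=E(1)$, $S_i=E(s_i)$, $L_i=L_{s_i}$ and $M_i=M_{s_i}$. Write $L_i=k\tau_{s_i}\oplus L_i^+$, where $L_i^+$ is the part of positive degree. Let $\{i,j\}=\{0,1\}$, and let $\omega$ run through a finite set that generates $\Om$ as a monoid. By \eqref{eqProd}, \eqref{eqSupport} and Lemma \ref{lmmTransport},
\begin{gather}
 B\tau_\omega\subseteq RB,\qquad S_i\tau_\omega\subseteq RS_0+RS_1,\label{eqIncA}\\
 1\in B,\qquad BB\subseteq B,\qquad BS_i+S_iB\subseteq S_i,\qquad S_iS_i\subseteq RB+RS_i,\label{eqIncB}\\
 S_iS_j\subseteq L_iM_j,\qquad S_iL_j^+=0.\label{eqIncC}
\end{gather}
Freely adjoin to the finitely presented algebra $R$ copies of the vector spaces $B$, $S_0$, $S_1$, keeping their names. The left-hand sides above are finite-dimensional, so we can enforce \eqref{eqIncA}--\eqref{eqIncC} by imposing finitely many relations that hold in $E^\ast$. This gives a finitely presented algebra $\widehat E$ with a homomorphism $\widehat E\to E^\ast$.

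For $w$ as in \eqref{eqReduced}, let $\widehat E(w)\subseteq\widehat E$ be $\tau_\omega B$ if $n=0$ and $\tau_\omega S_{i_1}\cdots S_{i_n}$ otherwise. These subspaces span $\widehat E$. Indeed, in a product of generators, \eqref{eqIncA} moves the factors from $R$ to the left, while \eqref{eqIncB} absorbs the factors from $B$ and lowers the number of factors from $S_0$ and $S_1$ whenever two neighbours have the same index.

As in Theorem \ref{thmFG}, $\widehat E(w)$ maps onto $E(w)$. It remains to see that $\dim\widehat E(w)\leqslant\dim E(w)$, which is clear for $n\leqslant1$. For $n\geqslant2$, apply the first part of \eqref{eqIncC} from left to right, and then the second part:
\[
 S_{i_1}\cdots S_{i_n}\subseteq L_{i_1}\cdots L_{i_{n-1}}M_{i_n}
 =L_{i_1}\tau_{s_{i_2}}\cdots\tau_{s_{i_{n-1}}}M_{i_n}.
\]
The last space has dimension at most $\dim L_{i_1}\cdot\dim M_{i_n}=\dim E(w)$.
\end{proof}

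\section{The \texorpdfstring{$\Ext$}{Ext}-algebra has an explicit presentation when \texorpdfstring{$G=\SL_2(\Q_p)$}{G = SL2(Qp)}}\label{secSL}

\begin{assumptions}
From now on $G=\SL_2(\Q_p)$, the torus $T$ is diagonal, $\varphi$ is the identity, and $s_0$, $s_1$ are the classes of $\mat01{-1}0$, $\mat0{-1/p}p0$.
\end{assumptions}

\subsection{Notation and results of Ollivier--Schneider}\label{subOS}

The group $\Om=T^0/T^1$ is now cyclic of order $p-1$. We fix a generator $\omega_0$, and we write $\omega$ for $\tau_\omega\in R$. Let $c=s_0^2=s_1^2$ be the class of $-1$; it is central in $E^\ast$ by \eqref{eqProd}. Let $\chi_0\colon\Om\to k^\times$ send $\mat{u^{-1}}00u$ to $u\bmod p$, and let $\chi_1=\chi_0^{-1}$. A character $\lambda$ of $\Om$ has the idempotent
\[
 e_\lambda=-\sum_{\omega\in\Om}\lambda(\omega)^{-1}\omega\in R,
\]
and we write $e$ for the idempotent of the trivial character.

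If $\sigma(w)=[m,n]$, let $\beta^-_w,\beta^0_w,\beta^+_w\in E^1(w)$ send $u_-(p^na)\,\check\alpha(1+ph)\,u_+(p^{-m}b)$ to $a$, $h$, $b$ modulo $p$ respectively; the class $\beta^0_w$ is defined only if $\ell(w)\geqslant1$. Our generators are $\omega_0$ and the six \emph{letters}
\[
 t_0=\tau_{s_0},\quad t_1=\tau_{s_1},\quad
 x_0=\beta^-_1,\quad x_1=\beta^+_1,\quad
 y_0=\beta^0_{s_0},\quad y_1=-\beta^0_{s_1}.
\]
By \eqref{eqSwap}, the group $I$ is generated by its two root factors. So $x_0,x_1$ is a basis of $H^1(I,k)$, and by Poincar\'e duality the graded pieces of $H^\ast(I,k)$ have dimensions $1,2,2,1$.

\begin{convention}
The symbols $s,t,x,y,\chi$ stand for $s_i,t_i,x_i,y_i,\chi_i$, and a prime replaces $i$ by $1-i$. The same applies to indexed symbols introduced later. Every statement written in this way is made for both $i=0$ and $i=1$, so primed and unprimed symbols may always be exchanged.
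\end{convention}

We have $s_0^{-1}u_+(b)s_0=u_-(-b)$ and $s_1^{-1}u_-(p^2a)s_1=u_+(-a)$. So \eqref{eqProd} gives
\begin{equation}\label{eqDictionary}
 (xt,\,y,\,tx)=
 \begin{cases}
  (\beta^-_{s_0},\,\beta^0_{s_0},\,-\beta^+_{s_0})&\text{if }i=0,\\
  (\beta^+_{s_1},\,-\beta^0_{s_1},\,-\beta^-_{s_1})&\text{if }i=1.
 \end{cases}
\end{equation}
These three classes span the lines $\Vin_s$, $V^0_s$, $\Vfin_s$ respectively.

We quote four results of Ollivier--Schneider.
\begin{enumerate}[label=(\alph*)]
\item\label{osAction} \emph{Degrees $0$ and $1$.} The formulas \eqref{R3} and \eqref{R4} below hold in $E^\ast$. They are the quadratic relation of $E^0$ and the length one cases of \cite[Proposition 4.9 and Lemma 4.12]{OS2}, written in the basis \eqref{eqDictionary}.

\item\label{osCup} \emph{Products when lengths do not add.} For $a,b\in E(s)$ we have $ab-(at)\cup(tb)\in E(c)$ \cite[Proposition 2.1]{OS2}.

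\item\label{osInvol} \emph{The anti-involution.} The maps $(w^{-1})_\ast\colon E(w)\to E(w^{-1})$ define an involution $\J$ of $E^\ast$ with $\J(ab)=(-1)^{\deg a\deg b}\J(b)\J(a)$ for homogeneous $a,b$ \cite[Proposition 6.1]{OS1}.

\item\label{osTop} \emph{The top degree.} There are nonzero classes $\phi_w\in E^3(w)$ such that $(t+e)\phi_s=\phi_c$ \cite[Proposition 8.2]{OS1} and $\phi_s=\beta^-_s\cup\beta^0_s\cup\beta^+_s$ \cite[Lemma 4.5]{OS2}.
\end{enumerate}
Since $xyx=(xt)\cup y\cup(tx)=-\phi_s$ by \eqref{eqProd} and \eqref{eqDictionary}, the last result says that
\begin{equation}\label{eqTop}
 (t+e)xyx=-\phi_c .
\end{equation}

\subsection{The relations}\label{subRel}

Let $A$ be the $k$-algebra generated by $R=k[\omega_0]/(\omega_0^{p-1}-1)$ and six symbols named after the letters, subject to the following relations:
\begin{gather}
 \omega_0t=t\omega_0^{-1},\qquad\omega_0y=y\omega_0^{-1},\qquad\omega_0x=\chi(\omega_0)^{-2}x\omega_0,\tag{R1}\label{R1}\\
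 xt'=t'x=0,\qquad ty'=yt',\tag{R2}\label{R2}\\
 t^2=-et,\qquad ty=-ey-e_\chi tx,\qquad yt=-ey-e_{\chi^{-1}}xt,\tag{R3}\label{R3}\\
 txt=-e\,xt-2e_\chi y-e_{\chi^2}tx-cx',\tag{R4}\label{R4}\\
 x^2=xx'=xy'=y'x=yy'=0,\tag{R5}\label{R5}\\
 y^2=-e_{\chi^{-1}}xy-e_\chi yx-e\,xtx,\tag{R6}\label{R6}\\
 txy=yxt,\tag{R7}\label{R7}\\
 (t_0+e)x_0y_0x_0=(t_1+e)x_1y_1x_1.\tag{R8}\label{R8}
\end{gather}

\begin{lmm}\label{lmmRelations}
These relations hold in $E^\ast$, and so define a homomorphism $A\to E^\ast$.
\end{lmm}

\begin{proof}
We already have \eqref{R3}, \eqref{R4} and \eqref{R8}, by \ref{osAction} and \eqref{eqTop}.

Relations \eqref{R1}, \eqref{R2} and \eqref{R5} come from \eqref{eqProd}. For \eqref{R1}, use $\omega s=s\omega^{-1}$, $\omega_\ast y=y$ and $\omega_\ast x=\chi(\omega)^{-2}x$. The classes $x$ and $s'_\ast x$ come from root factors at the fixed point of $s'$. This point is interior to $\sigma(s')$, so both restrict to zero on $I_{s'}$, that is, $xt'=t'x=0$. The classes $ty'$ and $yt'$ lie in $V^0_{ss'}$. They are equal because $s$ inverts $T^1$ and $y'=-y$ on $T^1$. It follows that
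\[
 xy'=(xt')\cup y'=0,\qquad y'x=y'\cup(t'x)=0,\qquad yy'=(yt')\cup(ty')=0.
\]
In the graded-commutative algebra $H^\ast(I,k)$ we have $x^2=0$. So $xx'$ is killed by $x_0$ and $x_1$, and it vanishes by Poincar\'e duality.

By \eqref{eqSupport}, we may check \eqref{R6} and \eqref{R7} on the components in $E(\omega s)$, for $\omega\in\Om$, and in $E(c)$. Fix $\omega$ and put $\mu=\chi(\omega)$. Write the component of $a\in E^\ast$ in $E(\omega s)$ as $\omega[a]$, with $[a]\in E(s)$. For $a,b\in E(s)$ we have $[e_\lambda a]=-\lambda(\omega)^{-1}a$, and $[ab]=[at]\cup[tb]$ by \ref{osCup}. From \eqref{R3} and \eqref{R4} we read off
\[
 P\coloneqq[yt]=y+\mu\,xt,\qquad Q\coloneqq[ty]=y+\mu^{-1}tx,\qquad[txt]=\mu^{-1}(P+Q).
\]
Therefore
\begin{gather*}
 [y^2]=P\cup Q=\mu\,xy+\mu^{-1}yx+xtx=[-e_{\chi^{-1}}xy-e_\chi yx-e\,xtx],\\
 [tx\cdot y]=\mu^{-1}(P+Q)\cup Q=\mu^{-1}P\cup(P+Q)=[y\cdot xt].
\end{gather*}

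It remains to show that $y^2$ and $txy-yxt$ have no component in $E(c)$. The definition of $\J$ gives $\J(x)=x$, $\J(t)=ct$ and $\J(y)=-cy$. So by \ref{osInvol}, $\J$ sends each of these two elements to its negative. But $\J$ permutes the summands $E(w)$ and is the identity on $E(c)$. Hence both components vanish.
\end{proof}

\subsection{A basis of words}

A \emph{regular word} is a word
\[
 x_{i_1}^a\,g\,t_{i_2}\cdots t_{i_n}\,x_{i_n}^b,
 \qquad g\in\{t_{i_1},y_{i_1}\},\quad a,b\in\{0,1\},
\]
where $n\geqslant1$ and $(i_1,\dots,i_n)$ is alternating. Put $z_i=t_ix_iy_i$. The six \emph{special words} are
\[
 1,\quad x_0,\quad x_1,\quad z_0,\quad z_1,\quad z_0x_0 .
\]

\begin{prop}\label{propBasis}
The regular and special words form a basis of $E^\ast$ as a left $R$-module.
\end{prop}

\begin{proof}
Fix an alternating sequence and put $w=s_{i_1}\cdots s_{i_n}$. By \eqref{eqDictionary} and Lemma \ref{lmmTransport}, the classes $x_{i_1}\tau_w$, $y_{i_1}t_{i_2}\cdots t_{i_n}$ and $\tau_wx_{i_n}$ span the lines $\Vin_w$, $V^0_w$ and $\Vfin_w$. By \eqref{eqProd}, the eight regular words for this sequence are the eight exterior monomials in these classes, so they form a basis of $E(w)$. Hence the regular words form an $R$-basis of $E_+=\bigoplus_{\ell(w)\geqslant1}E(w)$.

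By \eqref{eqSupport}, $z_i\equiv c\gamma_i$ modulo $E_+$ for some $\gamma_i\in H^2(I,k)$. We have $z_ix_{1-i}=0$ by \eqref{R5}, and $z_ix_i\equiv-\phi_c$ by \eqref{eqTop}. Since $E_+x_j\subseteq E_+$, it follows that $\gamma_ix_j\neq0$ exactly when $i=j$. So $1,x_0,x_1,\gamma_0,\gamma_1,\gamma_0x_0$ is a basis of the six-dimensional space $E(1)$, and the special words form an $R$-basis of $E^\ast/E_+$.
\end{proof}

\begin{prop}\label{propSpan}
The regular and special words span $A$ as a left $R$-module.
\end{prop}

\begin{proof}
We write $\spn{\cdots}$ for the left $R$-span in $A$. By \eqref{R1}, every word $g$ satisfies $gR=Rg$, so coefficients can always be moved to the left. Let $\V$ be the span of the regular and special words. As $1\in\V$, it suffices to prove that $\V$ is stable under left multiplication by $x$, $t$ and $y$.

Let $U_i$ be the span of the regular words that begin with $t_i$ or $y_i$, and put $N=\spn{1,x}+U'$. Then
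\begin{equation}\label{eqU}
 U=\spn{t,y}N,\qquad yU'\subseteq tN,\qquad xN\subseteq N.
\end{equation}
The first two statements follow from the shape of the regular words together with $ty'=yt'$ and $yy'=0$. The third follows from $x^2=xt'=xy'=0$. By \eqref{R8} we have $zx-z'x'\in xU+x'U'$. So $\V$ contains both $zx$ and $z'x'$, and
\begin{equation}\label{eqV}
 \V=(N+x'N)+U+xU+\spn{z',z'x'}+\spn z .
\end{equation}

We need one computation. By \eqref{R7} and \eqref{R2}, $tz'=ty'x't'=y(t'x't')$. Expanding $t'x't'$ by \eqref{R4} and using $yx'=yy'=0$, we get
\[
 tz'+c\,yx\in\spn{yt'x'}.
\]
This shows that $tz'\in U$. Multiply it on the right by $x'$ and by $y$. As $xx'$, $x'x'$, $x'y$ and $z'y$ vanish by \eqref{R5}, we obtain $tz'x'=0$ and $yxy=0$. Moreover $xz'=xt'x'y'=0$ and $yz'=yy'x't'=0$. In summary,
\begin{equation}\label{eqZ}
 tz'\in U,\qquad xz'=yz'=0,\qquad tz'x'=0,\qquad yxy=0.
\end{equation}

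We now multiply each of the five terms of \eqref{eqV} on the left by $x$, $t$ and $y$.
\begin{enumerate}[label=(\roman*)]
\item \emph{The term $N+x'N$.} The three letters send $N$ into $N+U$ by \eqref{eqU}, and they kill $x'$.

\item \emph{The term $U$.} We have $xU\subseteq\V$. By \eqref{R3} and \eqref{R6}, the products $t^2$, $ty$, $yt$, $y^2$ lie in $\spn{1,x}\spn{t,y}\spn{1,x}$. So $\spn{t,y}U\subseteq U+xU$ by \eqref{eqU}.

\item\label{stepxU} \emph{The term $xU$.} It is killed by $x$. Since $txy=yxt=z$ and $yxy=0$,
\[
 \spn{t,y}xU=txtN+zN=txtN+\spn{z,zx}+txyU'.
\]
By \eqref{eqU} we have $txyU'\subseteq txtN$, and by \eqref{R4} and \eqref{eqU}
\[
 txtN\subseteq\spn{xt,y,tx,x'}N\subseteq xU+U+x'N\subseteq\V.
\]

\item \emph{The term $\spn{z',z'x'}$.} The three letters send it into $U$ by \eqref{eqZ}.

\item \emph{The term $\spn z$.} By \eqref{R3} and $yxy=0$, we have $tz=-ez$ and $yz=(yt)xy\in\spn{xz}$. So only $xz$ remains. Since $c$ is a unit, \eqref{R4} gives $x\in\spn{t'x't',x't',y',t'x'}$. By \eqref{eqZ} we have $t'z\in U'$ and $x'z=y'z=0$. Hence $xz\in t'x'U'+x'U'$, and this lies in $\V$ by \ref{stepxU} for the other index.\qedhere
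\end{enumerate}
\end{proof}

\subsection{Main results: the two presentations}

\begin{thm}\label{thmPres}
Let $G=\SL_2(\Q_p)$ with $p\geqslant5$. The map $A\to E^\ast$ is an isomorphism. Thus $E^\ast$ is the $k$-algebra with the seven generators $\omega_0,t_0,t_1,x_0,x_1,y_0,y_1$ and the relations $\omega_0^{p-1}=1$ and \eqref{R1}--\eqref{R8}.
\end{thm}

\begin{proof}
The map is left $R$-linear, and it sends the spanning family of Proposition \ref{propSpan} to the basis of Proposition \ref{propBasis}.
\end{proof}

\begin{thm}\label{thmKer}
Let $G=\SL_2(\Q_p)$ with $p\geqslant5$. The multiplication map $T^\ast_{E^0}E^1\to E^\ast$ is surjective. Its kernel is the two-sided ideal generated by the fourteen elements of degree $2$
\begin{gather*}
 x\otimes x,\qquad x\otimes x',\qquad x\otimes y',\qquad y'\otimes x,\qquad y\otimes y',\\
 y\otimes y+e_{\chi^{-1}}x\otimes y+e_\chi y\otimes x+ex\otimes tx,\qquad tx\otimes y-y\otimes xt
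\end{gather*}
(seven for each index) and by the element of degree $3$
\[
 (t_0+e)x_0\otimes y_0\otimes x_0-(t_1+e)x_1\otimes y_1\otimes x_1 .
\]
\end{thm}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by these elements. It lies in the kernel by Lemma \ref{lmmRelations}. Relations \eqref{R1}--\eqref{R4} are identities in $E^0$ and $E^1$, so they hold in the tensor algebra, and \eqref{R5}--\eqref{R8} hold modulo $\mathfrak a$. So the isomorphism of Theorem \ref{thmPres} factors as
\[
 A\longrightarrow(T^\ast_{E^0}E^1)/\mathfrak a\longrightarrow E^\ast .
\]
The first map is surjective, because its image contains $E^0$ and $E^1$ by Proposition \ref{propBasis}. Hence both maps are isomorphisms.
\end{proof}

\begin{rem}
Written in terms of the classes $\beta$ by means of \eqref{eqDictionary}, these are the lists of \cite[Theorems 6.26 and 6.21]{Bod}, up to signs and the unit $c$. The only other difference is that \eqref{R4} appears there in the form
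\[
 (t+e)x(t+e)+2e_\chi y+cx'=0.
\]
The two forms are equivalent, since \eqref{R1} gives $txe=e_{\chi^2}tx$ and $exe=e\,e_{\chi^{-2}}x$, and the latter is zero because $\chi^2\neq1$.
\end{rem}

\end{document}
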